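\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pl}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\mc}{\mathcal}
\newcommand{\cjg}{\langle}
\newcommand{\cjd}{\rangle}
\newcommand{\Mb}{\overline{M}}
\newcommand{\scT}{{}^{\rm sc}T}
\newcommand{\scS}{{}^{\rm sc}S\overline{M}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\title[X-Ray Injectivity in Asymptotically Conic Spaces]
{A Short Proof of X-Ray Injectivity in Asymptotically Conic Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Guillarmou, Lassas and Tzou on the
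injectivity of the geodesic X-ray transform on asymptotically conic manifolds,
including the cases of tensors and of negatively curved metrics with trapping.
The main tools are the smooth dependence of an ODE on a parameter, Hessian
comparison and the Pestov identity. The proof also lowers the required order of
decay from $k>n/2+1$ to $k>n/2$, and it gives potentials that are smooth up to
infinity after division by their weight.
\end{abstract}

\maketitle

\section{Introduction}

A function on $\R^n$ that decays fast enough is determined by its integrals over
straight lines $\gamma$. For a symmetric $m$-tensor $f$, the corresponding data are
\begin{equation}\label{defI}
I_mf(\gamma)=\int_\R f_{\gamma(t)}(\dot\gamma(t),\dots,\dot\gamma(t))\,dt .
\end{equation}
They vanish if $f=Dq$, where $D$ is the symmetrized covariant derivative and $q$
is a decaying $(m-1)$-tensor, and in Euclidean space this is the only
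obstruction to recovering $f$. The orders $m=0$ and $m=2$ appear when one
linearises the problem of finding a metric from the lengths of its geodesics.

We consider the same question when the Euclidean end is replaced by the large end
of a cone $dr^2+r^2h_0$. Let $M$ be the interior of a compact connected manifold
$\Mb$ of dimension $n\geq2$ with non-empty boundary. As in \cite{GLT}, a metric
$g$ on $M$ is \emph{asymptotically conic} if there are a boundary defining
function $\rho$ and a collar of $\pl\Mb$ in which
\begin{equation}\label{metric}
g=\frac{d\rho^2}{\rho^4}+\frac{h_\rho}{\rho^2},
\end{equation}
where $h_\rho$ is a family of metrics on $\pl\Mb$, smooth up to $\rho=0$. Such a
metric is complete. A geodesic is \emph{non-trapped} if $\rho$ tends to $0$ at
both of its ends, and $g$ is \emph{non-trapping} if every geodesic is
non-trapped.

Tensors are measured in the scattering cotangent bundle $\scT^*\Mb$ of \cite{Me},
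which has the local frame $d\rho/\rho^2,dy_1/\rho,\dots,dy_{n-1}/\rho$ for
coordinates $y$ on $\pl\Mb$. For $k\in\R$ we put
\[
\mc T^k_m:=\rho^kC^\infty(\Mb;S^m(\scT^*\Mb)).
\]
If $f\in\mc T^k_m$ and $k>1$, the integral \eqref{defI} converges on every
non-trapped geodesic (Lemma \ref{escape}). We write $I_mf=0$ when all these
integrals vanish.

\begin{theorem}\label{main}
Let $(M,g)$ be asymptotically conic, let $k>n/2$, and let $f\in\mc T^k_m$ satisfy
$I_mf=0$. If $g$ is non-trapping and has no conjugate points, the following
hold.\\
i) If $m=0$, then $f=0$.\\
ii) If $m=1$, then $f=dq$ with $q\in\rho^{k-1}C^\infty(\Mb)$.\\
iii) If $m\geq2$ and the sectional curvature is non-positive, then $f=Dq$ with
$q\in\mc T^{k-1}_{m-1}$.\\
The same three conclusions hold when $g$ has negative sectional curvature, with
or without trapping.
\end{theorem}

This is the main theorem of Guillarmou--Lassas--Tzou \cite[Theorem 1.1]{GLT},
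with two improvements. They assume $k>n/2+1$, and in iii) they obtain
$q\in C^\infty(M)\cap\rho^{k-1}L^\infty$.

We know of no other proof of the full statement. Lehtonen--Railo--Salo
\cite{LRS} treat Cartan--Hadamard manifolds by means of Jacobi field estimates.
Vasy--Zachos \cite{VZ} allow certain conjugate points when $n\geq3$, but they
need decay of exponential type; see \cite{JV} for tensors. The proof in
\cite{GLT} adapts the asymptotically hyperbolic argument of \cite{GGSU}. It
uses expansions of the curvature, a gauge at infinity, estimates for geodesics
and Jacobi fields, a Carleman estimate, spherical harmonics and, when there is
trapping, the microlocal theory of \cite{DyGu,Gui}.

None of these is needed below. We keep the classical scheme
\cite{PS,PSU}, which is to solve $Xu=f$ on the unit sphere bundle and apply
the Pestov identity to $u$. The simplifications are as follows.

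\begin{enumerate}
\item One rescaling of the geodesic equations shows that $\rho^{1-k}u$ is smooth
up to infinity. This gives all the estimates on $u$ at once. The rescaled system
already appears in \cite[Section 2]{GLT}, where it serves for boundary
determination, and its solution on exact cones goes back to \cite{MeZw}.
\item Across the trapped set it is enough that $u$ be Lipschitz, and this
follows from a comparison of geodesic triangles. The idea is that of Liv\v sic's
regularity argument \cite{Li}. Lipschitz solutions have been used in energy
arguments before, for instance in \cite{LRS,IK}.
\item For $1$-forms, the equality case of the Pestov identity is a Jacobi
equation, as in \cite{GGSU,GLT}. We read it directly as $df=0$, so there is no
need to exclude decaying Jacobi fields.
\item For tensors, we subtract from $u$ its fibrewise projection onto
polynomials of degree $m-1$. The cross term in the Pestov identity is then given
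by one orthogonality relation. This is a shortcut through the truncation
argument of \cite{PSU,GPSU}; see also \cite{TT} for recent work on compact
manifolds.
\end{enumerate}

From the literature we use only the commutator formulas \eqref{comm},
Friedrichs' lemma, elliptic regularity, and textbook facts on index forms and
comparison geometry \cite[Chapters 10--12]{Lee}.

\section{Geometric Preliminaries}

\subsection{The geodesic vector field and the Sasaki metric}
We identify vectors and covectors by $g$. Let $\pi_0:SM\to M$ be the unit sphere
bundle, $\varphi_t$ the geodesic flow and $X$ its generator. The symbols
$\cjg\cdot,\cdot\cjd$ and $\|\cdot\|$ refer to $L^2(SM)$ with the Liouville
measure, which is invariant under $\varphi_t$.

Let $N\to SM$ be the bundle with fibre $v^\perp$ at $(x,v)$. The Sasaki gradient
of a function $w$ splits into $Xw$ and two sections $\nabla^hw$ and $\nabla^vw$
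of $N$. Here $\nabla^vw$ is the gradient along the fibre $S_xM$. If $Y^h$ is the
horizontal lift of a vector field $Y$ on $M$, then
\begin{equation}\label{horiz}
Y^hw=g\big(\nabla^hw+(Xw)v,\,Y\big).
\end{equation}
On sections of $N$, the field $X$ acts by covariant differentiation along
geodesics, and the curvature acts by $\mc RZ=R(Z,v)v$. Write $-\dv^h$ and
$-\dv^v$ for the formal adjoints of $\nabla^h$ and $\nabla^v$. On any Riemannian
manifold one has the local identities \cite[Lemma 2.1]{PSU}
\begin{equation}\label{comm}
[X,\nabla^v]=-\nabla^h,\qquad [X,\nabla^h]=\mc R\nabla^v,\qquad
\dv^h\nabla^v-\dv^v\nabla^h=(n-1)X.
\end{equation}
The first two imply
\begin{equation}\label{jacobi}
(X^2+\mc R)\nabla^vw=(X\nabla^v-\nabla^h)Xw.
\end{equation}
Let $Q(Z):=\|XZ\|^2-\cjg\mc RZ,Z\cjd$. For $w\in C_c^\infty(SM)$, pair
\eqref{jacobi} with $-\nabla^vw$ and use the first and third formulas in
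\eqref{comm}. The result is the Pestov identity \cite[Proposition 2.2]{PSU}:
\begin{equation}\label{pestov}
Q(\nabla^vw)=\|\nabla^vXw\|^2-(n-1)\|Xw\|^2.
\end{equation}

\subsection{Lift of tensors}
We regard a symmetric $m$-tensor $f$ as the function $f_x(v,\dots,v)$ on $SM$.
This identifies $S^mT_x^*M$ with the space $\mc P_m$ of restrictions to $S_xM$ of
homogeneous polynomials of degree $m$. We set $\mc P_{-1}=0$. With this
convention, $Xf=Df$ and $Y^hf=\nabla_Yf$.

The metric $g$ is a smooth fibre metric on the dual bundle $\scT\Mb$ of
$\scT^*\Mb$. Its unit sphere bundle $\scS$ is a compact manifold with boundary,
with interior $SM$. In the collar, put $r=1/\rho$ and write a unit covector as
$\tau\,dr+\eta\cdot dy$. Then $(\rho,y,\tau,\rho\eta)$, subject to
$\tau^2+|\rho\eta|_{h_\rho}^2=1$, are smooth coordinates on $\scS$. Elements of
$\mc T^k_m$ lift to elements of
\[
\mc A^k:=\rho^kC^\infty(\scS).
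\]
The volume density of $g$ is comparable to $\rho^{-n-1}d\rho\,dy$, so
$\rho^k\in L^2(SM)$ precisely when $k>n/2$.

\subsection{Connection and curvature near infinity}

\begin{lemma}\label{symbols}
We have $|\mc R|\leq C\rho^2$, and every $w\in\mc A^{k-1}$ satisfies
\[
\rho|w|+\rho|\nabla^vw|+|Xw|+|\nabla^hw|+|\nabla^vXw|\leq C\rho^k .
\]
\end{lemma}

\begin{proof}
Let $(e_i)$ be a smooth orthonormal frame of $\scT\Mb$ near a boundary point.
Each $e_i$ is $\rho$ times a smooth vector field tangent to $\pl\Mb$. Hence
$e_i$ maps $\rho^aC^\infty$ to $\rho^{a+1}C^\infty$, and the coefficients of
$[e_i,e_j]$ in the frame lie in $\rho C^\infty$. By the Koszul formula, so do the
connection coefficients $\Gamma_{ij}^l$. The curvature components are therefore
in $\rho^2C^\infty$.

The lifts $e_i^h=e_i-\sum_{j,l}\Gamma_{ij}^lv^j\pl_{v^l}$, and with them
$X=\sum_iv^ie_i^h$, map $\mc A^a$ to $\mc A^{a+1}$. Vertical derivatives preserve
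$\mc A^a$. Together with \eqref{horiz}, this gives the bounds on $w$.
\end{proof}

\subsection{Rescaled dynamics}
For a function $F$ on $SM$, set
$R_\pm F(z):=\int_0^{\pm\infty}F(\varphi_t(z))\,dt$ whenever the integral
converges.

\begin{lemma}\label{escape}
There is $\eps_0>0$ with the following properties. Let
\[
U_\pm:=\{\rho<\eps_0,\ \pm\tau>-1/2\}\subset\scS .
\]
1) Along a geodesic, every critical point of $\rho$ at which $\rho<\eps_0$ is a
strict local maximum.\\
2) If $z\in U_\pm\cap SM$, then $\rho(\varphi_t(z))\to0$ as $t\to\pm\infty$.\\
3) If $F\in\mc A^k$ and $k>1$, then $R_\pm F\in\rho^{k-1}C^\infty(U_\pm)$.
\end{lemma}

\begin{proof}
By the symmetry $v\mapsto-v$, it suffices to treat $U_+$. The flow is generated
by the Hamiltonian $\frac12(\tau^2+r^{-2}|\eta|^2_{h_{1/r}})$. Along the orbit of
a point $z$ with $\rho(z)=\eps$, put
\[
\sigma=\rho/\eps,\qquad \mu=\eps\eta,\qquad ds=\eps\sigma^2\,dt,\qquad
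H=\tfrac12|\mu|^2_{h_{\eps\sigma}} .
\]
With a prime for $d/ds$, Hamilton's equations become
\begin{equation}\label{ode}
\sigma'=-\tau,\qquad \tau'=\pl_\sigma(\sigma^2H),\qquad
y'=\pl_\mu H,\qquad \mu'=-\pl_yH .
\end{equation}
At $s=0$ we have $\sigma=1$, and $(\eps,y,\tau,\mu)$ are exactly the coordinates
of $z$ in $\scS$. Extend $h_\rho$ smoothly to small negative $\rho$. Then
\eqref{ode} is smooth across both $\sigma=0$ and $\eps=0$, so its solution depends
smoothly on $z$ up to the boundary of $\scS$.

If $\sigma'(0)=0$, then $\sigma''(0)=-1+\mc O(\eps)$. This proves 1).

When $\eps=0$, the norm $|\mu|_{h_0}$ is constant and
$\sigma''=-|\mu|_{h_0}^2\sigma$. For initial values $\tau=\cos\theta$ and
$|\mu|_{h_0}=\sin\theta$ with $0\leq\theta\leq2\pi/3$, we find
\[
\sigma(s)=\frac{\sin(\theta-s\sin\theta)}{\sin\theta},
\]
to be read as $1-s$ when $\theta=0$. The first positive zero of $\sigma$ is
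$\theta/\sin\theta$, and $\sigma'=-1$ there. These initial values form the compact
set $\{\rho=0,\ \tau\geq-1/2\}$. By the implicit function theorem we can thus
choose $\eps_0$ so that, for all $z\in U_+$, the solution exists up to a first
positive zero $s_+(z)$ of $\sigma$, this zero is simple, and
$s_+\in C^\infty(U_+)$.

Put $s=(1-a)s_+(z)$. Then $\sigma=a\,b(a,z)$, where $b$ is smooth and positive on
$[0,1]\times U_+$. For $\eps>0$, the time $t=\int ds/(\eps\sigma^2)$ tends to
infinity as $a\to0$, which proves 2). Finally, if $F=\rho^kF_0$ with $F_0$ smooth
on $\scS$, then
\[
R_+F(z)=\eps^{k-1}s_+(z)\int_0^1a^{k-2}\,b^{k-2}\,
F_0(\eps\sigma,y,\tau,\sigma\mu)\,da .
\]
The factor after $a^{k-2}$ is smooth in $(a,z)$, and $k-2>-1$. This proves 3).
\end{proof}

\noindent\textbf{Remark.} The normal form \eqref{metric} is only a convenience.
It is enough that the dual metric be $\tau^2+\rho^2P(\rho,y;\tau,\eta)$, where $P$
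is a quadratic form in $(\tau,\eta)$ with smooth coefficients and
$P(0,y;0,\eta)=|\eta|^2_{h_0}$. This covers the metrics that are conic to some
positive order in the sense of \cite[Definition 2.1]{GLT}. One takes
$H=\frac12P(\eps\sigma,y;\eps\tau,\mu)$ and adds $-\sigma^2\pl_\tau H$ to the first
equation of \eqref{ode}. The system is still smooth and is unchanged at
$\eps=0$, so all the proofs remain valid.

\medskip

We record some consequences of the lemma. Let $M_\eps:=\{\rho\geq\eps\}$, and let
$E_\pm$ be the set of $z\in SM$ such that $\rho(\varphi_t(z))\to0$ as
$t\to\pm\infty$.
\begin{itemize}
\item[(a)] For $\eps\leq\eps_0$, a geodesic segment with endpoints in $M_\eps$
stays in $M_\eps$. This follows from 1).
\item[(b)] The open set $O:=\{\rho<\eps_0,\ X\rho<0\}\subset U_+$ is forward
invariant, again by 1). A forward orbit from $z$ on which $\rho$ drops below
$\min(\eps_0,\rho(z))$ must meet $O$. By 2), it follows that
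$E_+=\bigcup_t\varphi_t(O)$ is open, and that
$\rho(\varphi_t(z))\geq\min(\eps_0,\rho(z))$ for $z\notin E_+$ and $t\geq0$. The
analogous statements hold for $E_-$.
\item[(c)] The \emph{trapped set} $K:=SM\setminus(E_+\cup E_-)$ is closed and
invariant. It misses $U_+\cup U_-=\{\rho<\eps_0\}$, so it is compact.
\end{itemize}

\section{X-Ray transform}

From now on, $k>n/2$ (so that $k>1$), $f\in\mc T^k_m$ and $I_mf=0$.

\subsection{The transport equation}
The hypothesis $I_mf=0$ says that $R_+f=R_-f$ on $E_+\cap E_-$. We can therefore
define $u$ on $SM\setminus K$ by
\[
u:=-R_+f\ \text{ on }E_+,\qquad u:=-R_-f\ \text{ on }E_- .
\]
For every $T\in\R$ we have
\begin{equation}\label{cocycle}
u\circ\varphi_T-u=\int_0^Tf\circ\varphi_t\,dt .
\end{equation}
By Lemma \ref{escape}, $\rho^{1-k}u$ is smooth on $U_+\cup U_-$, which is a
neighbourhood of the whole boundary of $\scS$. Every orbit outside $K$ meets this
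neighbourhood, so \eqref{cocycle} gives
\begin{equation}\label{usmooth}
u\in\rho^{k-1}C^\infty(\scS\setminus K),\qquad Xu=f .
\end{equation}
In the non-trapping case, $K$ is empty and $u\in\mc A^{k-1}$.

\subsection{The case of trapping}

\begin{proposition}\label{lipschitz}
If $g$ has negative sectional curvature, then $u$ extends to a locally Lipschitz
function on $SM$ that satisfies $Xu=f$.
\end{proposition}

\begin{proof}
\emph{Step 1: the set $E_+\cap E_-$ is dense.} Suppose that a non-empty open set
$A\subset S_xM$ misses $E_+$. By (b), $\exp_x$ maps the cone $\R_+A$ into some
$M_\eps$. This cone contains Euclidean balls of every radius. In non-positive
curvature, $\exp_x$ is a covering map that does not decrease lengths. By path
lifting, the image of a ball therefore contains a metric ball of the same radius.
So $M_\eps$ contains arbitrarily large balls, which is impossible since it is
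compact and $M$ is not. Hence the open set $E_+$ is dense, and by symmetry so is
$E_-$.

\emph{Step 2: a bound along geodesics through a fixed point.} Take
$\chi\in C_c^\infty(M)$ equal to $1$ near $\pi_0(K)$, and put $w=\chi u$. The
function $G=Xw$ equals $f$ near $K$, so it extends to an element of
$C_c^\infty(SM)$. Choose $\eps\leq\eps_0$ so that $\supp\chi$ is at distance more
than $2$ from $M\setminus M_\eps$.

Lift everything to the universal cover, a Cartan--Hadamard manifold, and let
$\Omega$ be the preimage of $M_\eps$. It is convex by (a). On $\Omega$ the
curvature lies in an interval $[-\kappa_1^2,-\kappa^2]$ with $\kappa>0$, and $G$
and $dG$ are bounded. For $p\in\pl\Omega$, let $d_p$ be the distance to $p$ and
let $\nu_p=\nabla d_p$. On $\Omega\setminus\{p\}$, Hessian comparison
\cite[Theorem 11.7]{Lee} gives
\begin{equation}\label{hess}
\kappa|e|^2\leq\nabla^2d_p(e,e)\leq\kappa_1\coth(\kappa_1d_p)\,|e|^2
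\qquad\text{for }e\perp\nu_p .
\end{equation}
Let $\gamma:[0,L]\to\Omega$ be the unit speed segment from $p$ to a point $x$. It
is not on an orbit in $K$, since it passes through $p$. As $w$ vanishes over $p$,
\[
w_p^\pm(x):=w(x,\pm\nu_p(x))=\pm\int_0^LG(\gamma(t),\pm\dot\gamma(t))\,dt .
\]
We claim that the functions $w_p^\pm$ are Lipschitz on $\Omega$, uniformly in $p$.

The derivative in the direction $\nu_p$ is bounded by $\sup|G|$. For a unit
vector $e\perp\nu_p(x)$, let $J$ be the Jacobi field along $\gamma$ with $J(0)=0$
and $J(L)=e$. It satisfies $\dot J=\nabla_J\nu_p$. By \eqref{hess}, we get
$|J(t)|\leq\exp(-\kappa(L-t))$, and $|\dot J(t)|\leq C|J(t)|$ for $t\geq1$. Since
$G$ vanishes over the ball of radius $2$ about $p$, the derivative in the
direction $e$ is zero if $L\leq1$, and otherwise
\[
|dw_p^\pm(e)|\leq C\int_1^L\big(|J|+|\dot J|\big)\,dt\leq C'.
\]
The claim follows because $\Omega$ is convex.

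\emph{Step 3: comparing two nearby geodesics.} Let $B$ be a unit ball centred
over a point of $\pi_0(K)$. Let $z=(x,v)$ and $z'=(x',v')$ be non-trapped, with
$x,x'\in B$, and suppose that their Sasaki distance $\delta$ is small. The
backward ray from $z$ meets $\pl\Omega$ at a point $p$, and the forward ray from
$z'$ meets it at a point $p'$. Thus $v=\nu_p(x)$ and $v'=-\nu_{p'}(x')$. On $B$ we
have $d_{p'}\geq1$, so $|\nabla\nu_{p'}|\leq C$ by \eqref{hess}. Hence
\[
|\nu_p(x)+\nu_{p'}(x)|\leq C\delta .
\]
In particular the triangle $pxp'$ is obtuse at $x$, so its other two angles are
acute. The point $x_0$ of the segment $[p,p']$ nearest to $x$ is therefore an
interior point. There $\nu_p=-\nu_{p'}$, and so
\begin{equation}\label{match}
w_p^+(x_0)=w_{p'}^-(x_0).
\end{equation}

Let $c:[0,\ell]\to\Omega$ be the unit speed segment from $x_0$ to $x$. The
function $\alpha=g(\nu_p,\dot c)$ satisfies $\alpha(0)=0$, and
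$\dot\alpha\geq\kappa(1-\alpha^2)$ by \eqref{hess}. Thus
$\alpha(\ell)\geq\tanh(\kappa\ell)$. Adding the same inequality for $p'$, we obtain
\[
2\tanh(\kappa\ell)\leq|\nu_p(x)+\nu_{p'}(x)|\leq C\delta ,
\]
so $\ell\leq C'\delta$ for small $\delta$. By \eqref{match} and Step 2,
\[
|w(z)-w(z')|=|w_p^+(x)-w_{p'}^-(x')|
\leq C\big(d(x,x_0)+d(x_0,x')\big)\leq C''\delta .
\]

Near each point of $K$, the function $u=w$ is thus Lipschitz on the dense set
$E_+\cap E_-$, and it extends as claimed. By continuity, \eqref{cocycle} holds on
all of $SM$, so $Xu=f$.
\end{proof}

Under each hypothesis of Theorem \ref{main}, we now know that $u$ is
\emph{admissible} in the following sense. A function $w$ on $SM$ is admissible if
it is locally Lipschitz, it agrees with an element of $\mc A^{k-1}$ outside a
compact set, and $\nabla^vXw\in L^2_{\rm loc}$.

\subsection{Choice of gauge}
Let $q(x)$ be the orthogonal projection of $u(x,\cdot)$ onto $\mc P_{m-1}$ in
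$L^2(S_xM)$. In an orthonormal frame, the coefficients of $q$ are integrals of $u$
against fixed polynomials. So $q$ is a locally Lipschitz $(m-1)$-tensor, and away
from $\pi_0(K)$ it has the regularity of $\mc T^{k-1}_{m-1}$.

\begin{lemma}\label{gauge}
The function $w=u-q$ is admissible, and $\tilde f:=Xw=f-Dq$ satisfies
\[
\cjg\nabla^hw,\nabla^v\tilde f\cjd=-m\|\tilde f\|^2 .
\]
\end{lemma}

\begin{proof}
Since $\tilde f$ is an $m$-tensor with locally bounded coefficients,
$\nabla^v\tilde f$ is locally bounded. Thus $w$ is admissible, and the integrals
in the statement converge by Lemma \ref{symbols}.

In each fibre, $w$ is orthogonal to $\mc P_{m-1}$. So are its horizontal
derivatives: for a vector field $Y$ on $M$ and a smooth compactly supported
$(m-1)$-tensor $a$,
\[
\cjg Y^hw,a\cjd=-\cjg w,\nabla_Ya+(\dv Y)a\cjd=0 .
\]
By \eqref{horiz}, for almost every $x$ the components of $\nabla^hw+\tilde fv$ in
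an orthonormal basis of $T_xM$ are orthogonal to $\mc P_{m-1}$. On the other hand,
$\nabla^v\tilde f+m\tilde fv$ is the Euclidean gradient in $T_xM$ of a homogeneous
polynomial of degree $m$, so its components belong to $\mc P_{m-1}$. Therefore
\[
0=\cjg\nabla^hw+\tilde fv,\ \nabla^v\tilde f+m\tilde fv\cjd
=\cjg\nabla^hw,\nabla^v\tilde f\cjd+m\|\tilde f\|^2 . \qedhere
\]
\end{proof}

\subsection{The Pestov identity}

\begin{lemma}\label{energy}
Let $w$ be admissible. Then \eqref{pestov} holds for $w$. If $g$ has no conjugate
points, then also $Q(\nabla^vw+W)\geq0$ for every $W\in C_c^\infty(SM;N)$.
\end{lemma}

\begin{proof}
We have $X\nabla^vw=\nabla^vXw-\nabla^hw$ and $|\mc R|\leq C\rho^2$. Hence all the
quantities in the statement are continuous for the seminorm
\[
\|w\|_*:=\|\rho\nabla^vw\|+\|Xw\|+\|\nabla^hw\|+\|\nabla^vXw\| .
\]
We first show that $w$ is a limit of functions in $C_c^\infty(SM)$ for this
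seminorm.

Let $\chi_\eps=\chi(\rho/\eps)$, where $\chi$ is smooth, $\chi=1$ on $[0,1]$ and
$\chi=0$ on $[2,\infty)$. Then $|d\chi_\eps|_g\leq C\rho$ uniformly in $\eps$. By
Lemma \ref{symbols}, the four expressions in $\|\chi_\eps w\|_*$ are bounded by
$C\rho^k$ and supported in $\{\rho\leq2\eps\}$. Since $\rho^k\in L^2$, we get
$\|\chi_\eps w\|_*\to0$. We may therefore assume that $w$ has compact support and,
by a partition of unity, that the support lies in a chart.

Let $J_\delta$ be a standard mollifier in this chart, so that $J_\delta w\to w$ in
$H^1$. Friedrichs' lemma \cite[Lemma 17.1.5]{Ho} states that
$[L,J_\delta]a\to0$ in $L^2$ whenever $L$ is a first order operator with smooth
coefficients and $a\in L^2$ has compact support. Each component of $\nabla^vX$ has
the form $\sum_iL_i\pl_i$ with such operators $L_i$, and $\pl_iw\in L^2$. Hence
$\nabla^vXJ_\delta w-J_\delta\nabla^vXw\to0$ in $L^2$, and
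$\|J_\delta w-w\|_*\to0$. This proves \eqref{pestov}.

It remains to show that $Q(Z)\geq0$ for $Z\in C_c^\infty(SM;N)$ when there are no
conjugate points. Take $\phi\in C_c^\infty(\R)$ with $\int\phi^2=1$. For each $z$,
the index form of the vector field $\phi(t)Z(\varphi_t(z))$ along the geodesic
through $z$ is non-negative. Integrate over $z\in SM$. The invariance of the
Liouville measure and $\int\phi\dot\phi=0$ give
$Q(Z)+\|Z\|^2\int\dot\phi^2\geq0$. Dilating $\phi$ makes the last integral
arbitrarily small.
\end{proof}

\subsection{Injectivity}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Case i).} Here $\nabla^vf=0$, so Lemma \ref{energy} gives
$0\leq Q(\nabla^vu)=-(n-1)\|f\|^2$. Hence $f=0$.

\smallskip
\emph{Case ii).} A function that is linear in $v$ satisfies
$\|\nabla^vf\|^2=(n-1)\|f\|^2$. So $Q(\nabla^vu)=0$, and by Lemma \ref{energy} the
section $\nabla^vu$ minimises $Q$ among its compactly supported perturbations.
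The Euler--Lagrange equation is $(X^2+\mc R)\nabla^vu=0$. By \eqref{jacobi}, for
all $e\perp v$,
\[
0=g(X\nabla^vf-\nabla^hf,\,e)=(\nabla_vf)(e)-(\nabla_ef)(v)=df(v,e).
\]
Thus $f$ is closed.

The $1$-form $\omega=du-\pi_0^*f$ on $SM$ is then closed and satisfies
$\omega(X)=0$, so it is invariant under the flow. In the collar, the components
$f(\pl_{y_j})=\mc O(\rho^{k-1})$ vanish at $\rho=0$. Since $f$ is closed, it follows
that $f=dq_0$ there, with
$q_0=\int_0^\rho f(\pl_\rho)\,d\rho=\mc O(\rho^{k-1})$. On the forward invariant set
$O$ of (b), this gives $u=-R_+f=q_0\circ\pi_0$, and so $\omega=0$ on $O$. Every
orbit meets $O$, hence $\omega=0$ everywhere. In particular $u$ is constant on the
fibres of $SM$, which are connected. So $u=q\circ\pi_0$ and $f=dq$, and
$q\in\rho^{k-1}C^\infty(\Mb)$ by \eqref{usmooth}.

\smallskip
\emph{Case iii), and negative curvature for all $m\geq0$.} Let $w$ and $\tilde f$
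be as in Lemma \ref{gauge}. Since $X\nabla^vw=\nabla^v\tilde f-\nabla^hw$, that
lemma gives
\[
\|X\nabla^vw\|^2=\|\nabla^v\tilde f\|^2+2m\|\tilde f\|^2+\|\nabla^hw\|^2 .
\]
Inserting this in \eqref{pestov}, we obtain
\[
(2m+n-1)\|\tilde f\|^2+\|\nabla^hw\|^2=\cjg\mc R\nabla^vw,\nabla^vw\cjd\leq0 .
\]
Hence $\tilde f=0$. This means that $f=0$ if $m=0$, and that $f=Dq$ if $m\geq1$.

We already know that $q$ has the regularity of $\mc T^{k-1}_{m-1}$ away from the
compact set $\pi_0(K)$. The symbol of $D$ is multiplication of polynomials by a
non-zero linear form, which is injective. So $D^*D$ is elliptic, and $Dq=f$ shows
that $q$ is smooth on all of $M$. Thus $q\in\mc T^{k-1}_{m-1}$.
\end{proof}

\end{document}
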